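\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The Usual Square Function and Jones' Square Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Radon measures with porous support in $\RR^{n+1}$ that satisfy the usual square function estimate of David and Semmes. They are the measures of $n$-dimensional growth whose $\beta$-numbers satisfy a Carleson condition. No doubling, lower density or flatness is assumed. The characterization comes from a two-sided estimate valid for every compactly supported measure: up to a single-scale term, Jones' square function has the same size as a version of the usual square function that does not refer to the support. For porous supports, it follows that the usual square function estimate implies its analogue for every smooth odd kernel of the same homogeneity, and that it is strictly stronger than $L^2$ boundedness of the Riesz transform.
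\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\ge1$ and $d:=n+1$, and let $\Gamma$ be the fundamental solution of the Laplacian in $\RR^d$. For a finite, compactly supported measure $\sigma$, set
\[
T\sigma(x):=\operatorname{p.v.}\int\nabla^2\Gamma(x-y)\,d\sigma(y).
\]
By classical Calder\'on--Zygmund theory, the principal value exists Lebesgue-almost everywhere and $|\{|T\sigma|>\lambda\}|\lesssim\|\sigma\|/\lambda$ (cf.\ \cite[Chapter II]{Ste}). For a real measure in the plane, $|T\sigma(z)|$ is a constant multiple of $|\int(z-\xi)^{-2}d\sigma(\xi)|$.

The following condition is due to David and Semmes \cite{DS93}.

\begin{definition}[Usual square function estimate]
A Radon measure $\mu$ with support $E$ satisfies the \emph{usual square function estimate} (USFE) if, for all compactly supported $f\in L^2(\mu)$,
\[
S_E(f\mu):=\int_{\RR^d\setminus E}|T(f\mu)(x)|^2\dist(x,E)\,dx\le C\|f\|^2_{L^2(\mu)}.
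\]
\end{definition}

David and Semmes proved that an $n$-dimensional Ahlfors--David regular (AD-regular) measure satisfies USFE exactly when it is uniformly rectifiable \cite[Theorem I.2.41]{DS93}. Jaye and Wang \cite{JW} recently took up the question of what USFE means for other measures. They work in the plane, with finite measures of positive and finite upper density. They show that USFE implies rectifiability if the support is weakly flat or lies in a locally two-sided NTA curve, such as a quasicircle. They also show that some hypothesis on the support is needed, because a small amount of dust can make the weight $\dist(\cdot,E)$ so small that USFE holds for an unrectifiable measure.

The aim of this paper is to give a necessary and sufficient condition for USFE, in every dimension. Write
\[
\theta_\mu(x,r):=\frac{\mu(B(x,r))}{r^n},\qquad
\beta_\mu(x,r)^2:=\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,d\mu(y),
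\]
where $L$ runs over the affine hyperplanes, and set
\[
J(\mu):=\int\!\!\int_0^\infty\beta_\mu(x,r)^2\,\frac{dr}r\,d\mu(x),\qquad
\cM(\mu):=\sup_{r>0}\int\theta_\mu(x,r)\,d\mu(x).
\]

\begin{definition}[Porosity]
A closed set $E$ is \emph{porous} if there is $\varrho>0$ such that every ball $B(x,r)$ contains a ball of radius $\varrho r$ disjoint from $E$.
\end{definition}

Supports of $n$-dimensional AD-regular measures are porous, and so are closed subsets of quasicircles. A porous set can have any dimension below $d$.

\begin{theorem}[Characterization of USFE]\label{thm:usfe}
Let $\mu$ be a Radon measure on $\RR^d$ with support $E$, and consider the following statements.
\begin{enumerate}
\item $\mu$ satisfies USFE.
\item There is $C_0$ such that, for all balls $B(x,r)$ and all cubes $Q$,
\begin{equation}\label{eq:carleson}
\mu(B(x,r))\le C_0r^n\qquad\text{and}\qquad J(\mu|_Q)\le C_0\,\mu(Q).
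\end{equation}
\item For every odd $K\in C^\infty(\RR^d\setminus\{0\})$ that is homogeneous of degree $-n$, and all compactly supported $f\in L^2(\mu)$,
\[
\int_{\RR^d\setminus E}|\nabla K*(f\mu)(x)|^2\dist(x,E)\,dx\le C_K\|f\|_{L^2(\mu)}^2 .
\]
\end{enumerate}
Then \textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(i)}. If $E$ is porous, the three statements are equivalent, and the best constants in \textup{(i)} and \textup{(ii)} are comparable up to factors depending only on $n$ and $\varrho$.
\end{theorem}

The example in \cite[Appendix C]{JW} shows that porosity cannot be omitted from the implication (i)$\Rightarrow$(ii). The obstruction lies only in the weight, however. We can write
\[
S_E(\mu)=\int\!\!\int_0^{\dist(x,E)}|T\mu(x)|^2\,dr\,dx,
\]
and we can remove the upper limit if we replace $|T\mu(x)|$ by the typical size of $|T\mu|$ on $B(x,r)$.

\begin{definition}[Support-free square function]
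For $0<\eta<1$, let $q_\eta(x,r)$ be the least $\lambda\ge0$ with $|\{y\in B(x,r):|T\mu(y)|>\lambda\}|\le\eta|B(x,r)|$, and set
\[
S^\eta(\mu):=\int\!\!\int_0^\infty q_\eta(x,r)^2\,dr\,dx .
\]
\end{definition}

Our second result, from which Theorem \ref{thm:usfe} is derived, makes no assumption on the growth or the density of the measure.

\begin{theorem}[Two-sided estimate]\label{thm:energy}
There is $\eta_0=\eta_0(n)>0$ such that every compactly supported Radon measure $\mu$ on $\RR^d$ satisfies
\begin{equation}\label{eq:main}
S^\eta(\mu)+\cM(\mu)\approx_{n,\eta}J(\mu)+\cM(\mu),\qquad 0<\eta\le\eta_0 .
\end{equation}
For every closed set $E\supset\supp\mu$ and every $K$ as in Theorem \ref{thm:usfe},
\begin{equation}\label{eq:upper}
\int_{\RR^d\setminus E}|\nabla K*\mu(x)|^2\dist(x,E)\,dx\lesssim_K J(\mu)+\cM(\mu).
\end{equation}
If moreover $E$ is porous, then
\begin{equation}\label{eq:porous}
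S_E(\mu)+\cM(\mu)\approx_{n,\varrho}J(\mu)+\cM(\mu).
\end{equation}
\end{theorem}

The term $\cM$ is needed, since $J$ vanishes for measures carried by a hyperplane.

\begin{corollary}\label{cor:consequences}
An arbitrary Radon measure $\mu$ satisfies \eqref{eq:carleson} if and only if $S^{\eta_0}(f\mu)\le C\|f\|^2_{L^2(\mu)}$ for all compactly supported $f\ge0$. In that case the restriction of $\mu$ to the set where $\limsup_{r\to0}\theta_\mu(x,r)>0$ is $n$-rectifiable, and the $n$-dimensional Riesz transform is bounded on $L^2(\mu)$. On the other hand, there is a measure with porous support and bounded Riesz transform that fails USFE.
\end{corollary}

For AD-regular measures, \eqref{eq:carleson} is one of the equivalent forms of uniform rectifiability \cite{DS91}. In that case Theorem \ref{thm:usfe} reduces to the theorem of David and Semmes together with the square function estimates for general kernels in \cite{HMMM}. Theorem \ref{thm:usfe} and Corollary \ref{cor:consequences} also contain the quasicircle result of \cite{JW}. They do not contain the weakly flat theorem of that paper, whose hypothesis on the support is only asymptotic.

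The closest results for general measures concern the energy $\iint\beta_\mu^2\theta_\mu\frac{dr}rd\mu$, which has one more factor of the density than $J$. Azzam and Tolsa \cite{AT} compared it with Menger curvature, and Girela-Sarri\'on \cite{Gir} showed that it controls odd singular integrals. Jaye, Nazarov and Tolsa \cite{JNT} bounded it by a square function evaluated on the support, and D\k{a}browski and Tolsa \cite{DT} bounded it by the Riesz transform. Theorem \ref{thm:energy} is the counterpart of these results for the usual square function. Its proof does not use them.

\subsection*{Outline of the proof.}
Let $u:=\Gamma*\mu$. The tensor $\mu I-\nabla^2u$ is divergence free. If $u$ is convex, this tensor makes $\mu$ the weight of a stationary varifold, and the monotonicity formula of Allard \cite{All} bounds $\int\beta_\mu(x,r)^2d\mu$ by the logarithmic derivative in $r$ of an averaged density. The integral of that derivative over all scales is $O(\cM)$.

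We run this argument for an arbitrary measure. The difficulty is that, near a flat measure, the local contributions to the derivative contain terms that are linear in the perturbation, and these cannot be summed. We cancel them with a correction that has integral zero, and the remaining errors are quadratic. The corrected identity is then used in both directions. In one direction it bounds the oscillation of $\mu$ along hyperplanes by $J$, which gives the upper bounds. In the other it bounds $J$ by a defect $D$ that measures the failure of convexity of $u$. A blow-up argument shows that $D$ is negligible wherever $T\mu$ is small in measure. No corona decomposition or Lipschitz graph is needed.

Convexity of the potential appears in \cite[Appendix B]{JW}, for Cauchy-flat measures whose support has finitely many complementary components. We obtain it from the contact set argument of Alexandrov and Jensen; compare \cite{Jen,HL}. The use of quantiles in place of averages goes back to John and Str\"omberg \cite{Str}, and our weak flatness coefficients are relatives of the $\alpha$-numbers of Tolsa \cite{Tol}.

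\subsection*{Outline of the paper.}
Section \ref{sec:main} states the main lemma and deduces the results above from it. The lemma is proved in Sections \ref{sec:tangential}, \ref{sec:comparison} and \ref{sec:blowup}. Appendix \ref{app:embedding} contains a Carleson embedding for $J$, and Appendix \ref{app:example} contains the example in Corollary \ref{cor:consequences}.

\section{Main Lemma}\label{sec:main}

Unless stated otherwise, $\mu$ is a compactly supported Radon measure with $\cM:=\cM(\mu)<\infty$, and $u:=\Gamma*\mu$. Constants depend only on $n$ and on the parameters shown as subscripts. Balls are open, and we write $g(B)$ or $g(x,r)$ for a quantity attached to $B=B(x,r)$. The letter $P$ denotes a projection $I-\nu\otimes\nu$ with $|\nu|=1$. A hyperplane $L$ has unit normal $\nu_L$ and projection $P_L$. We fix a radially non-increasing $\zeta\in C_c^\infty(B(0,\frac12))$ with integral one, and put $\zeta_r:=r^{-d}\zeta(\cdot/r)$.

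For a distribution $\Lambda$, possibly vector or matrix valued, and a ball $B$ of radius $r$, let
\[
\|\Lambda\|_{k,B}:=r^{-n}\sup\bigl\{|\langle\Lambda,F\rangle|:F\in C_c^\infty(B),\ r^j\|\nabla^jF\|_\infty\le1\text{ for }0\le j\le k\bigr\}.
\]
We call a Borel matrix field $A$ \emph{admissible} if its values are symmetric, positive semidefinite and of trace one. Define
\begin{align*}
b(B,L)&:=\Bigl(\frac{\mu(B)}{r^{2n+2}}\int_B\dist(y,L)^2d\mu\Bigr)^{1/2}, & b(B)&:=\inf_Lb(B,L),\\
N_k(B,P)&:=\|rP\nabla\mu\|_{k,B}, & \kappa(B)&:=\inf_PN_2(B,P),
\end{align*}
and
\begin{align*}
e(B)&:=\inf_L\bigl(b(B,L)+\|\nabla^2u-\nu_L\otimes\nu_L\,\mu\|_{4,B}\bigr),\\
D(B)&:=\min\Bigl\{\inf_{|\nu|=1}\|\nabla^2u-\nu\otimes\nu\,\mu\|_{5,B},\ \inf_{A\text{ admissible}}\bigl(\theta(B)\|\nabla^2u-A\mu\|_{5,B}\bigr)^{1/2}\Bigr\}.
\end{align*}
These are Borel functions of $(x,r)$, because each infimum can be taken over a countable set. Like $\theta$ and $rq_\eta$, they are homogeneous of degree one in $\mu$, and they are invariant under rigid motions and under the rescaling $\mu\mapsto r^{-n}\mu(r\,\cdot)$.

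We use the following facts without comment. We have $b,\kappa\lesssim\theta$ and $r^{-n-1}\int_B\dist(y,L)\,d\mu\le b(B,L)$. If $B\subset B'$, then each of $b(B,L)$, $N_k(B,P)$ and $\|\Lambda\|_{k,B}$ is bounded by its value on $B'$, up to a factor depending on the ratio of the radii. Finally, the infimum defining $b(B)$ is attained by a hyperplane that meets $B$; we call such a hyperplane \emph{optimal}.

For a function $g(x,r)$ and $t\ge0$, put
\[
[g](r):=\frac1r\int_{\RR^d}g(x,r)^2\,dx,\qquad \|g\|_t^2:=\int_t^\infty[g](r)\,\frac{dr}r .
\]
Since $b^2=\theta\beta^2$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int\beta(y,r/2)^2d\mu\lesssim[b](r)\lesssim\int\beta(y,2r)^2d\mu,\qquad [\theta](r)\lesssim\min\{\cM,r^{-n}\|\mu\|^2\}.
\end{equation}
Hence $\|b\|_0^2\approx J(\mu)$. Moreover, for $g\in\{b,\kappa\}$ and $t,\lambda>0$,
\begin{equation}\label{eq:shift}
\|g\|_t<\infty\qquad\text{and}\qquad\bigl|\|g\|^2_{\lambda t}-\|g\|_t^2\bigr|\lesssim|\log\lambda|\,\cM .
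\end{equation}
Finally, with $C_1:=14\sqrt d$, let
\[
a^*(x,r):=\sum_{j\ge0}2^{-j}(\kappa+b)(x,C_12^jr).
\]

\begin{lemma}[Main Lemma]\label{lem:main}
The following hold for all $x\in\RR^d$ and $r,t>0$.
\begin{enumerate}
\item $e(x,r)\lesssim a^*(x,r)$. If $r<\dist(x,\supp\mu)$ and $K$ is as in Theorem \ref{thm:usfe}, then $r|\nabla K*\mu(x)|\lesssim_Ka^*(x,r)$.
\item $rq_\eta(x,r)\lesssim_\eta e(x,2r)$ for every $\eta\in(0,1)$.
\item $\|\kappa\|_t^2\lesssim\|b\|_t^2+\cM$.
\item $\|b\|_t^2\lesssim\|D\|_t^2+\cM$.
\item For every $\varepsilon>0$ there are $\eta>0$ and $C_\varepsilon$, depending only on $n$ and $\varepsilon$, such that
\[
D(x,r)\le\varepsilon\,e(x,4r)+C_\varepsilon\,rq_\eta(x,4r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:energy} using Lemma \ref{lem:main}]
We may assume $\cM<\infty$. For $\lambda\ge1$, the function $(x,r)\mapsto g(x,\lambda r)$ has $\|\cdot\|_t$-norm at most $\lambda^{1/2}\|g\|_t$. So Minkowski's inequality and part (iii) give
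\begin{equation}\label{eq:astar}
\|a^*\|_t^2\lesssim\|b\|_t^2+\cM\lesssim J(\mu)+\cM .
\end{equation}
By part (i), the left side of \eqref{eq:upper} is
\[
\int\!\!\int_0^{\dist(x,E)}|\nabla K*\mu(x)|^2\,dr\,dx\lesssim_K\|a^*\|_0^2 .
\]
By parts (i) and (ii), also $S^\eta(\mu)=\|rq_\eta\|_0^2\lesssim_\eta\|a^*\|_0^2$. This proves all the upper bounds.

For the lower bound, parts (iv), (v) and (i) together with \eqref{eq:astar} give
\[
\|b\|_t^2\le C\varepsilon^2\bigl(\|b\|_t^2+\cM\bigr)+C_\varepsilon S^\eta(\mu)+C\cM .
\]
Fix $\varepsilon$ with $C\varepsilon^2\le\frac12$, and let $\eta_0$ be the corresponding $\eta$. Since $\|b\|_t<\infty$, we can absorb the first term and let $t\to0$. As $q_\eta$ is non-increasing in $\eta$, this proves \eqref{eq:main}.

Now let $E$ be porous. There is $m=m(n,\varrho)$ such that, when a cube is divided into $m^d$ equal subcubes, one of them has distance at least its side length from $E$. Iterating this, we find $s=s(n,\varrho)>0$ such that $|\{y\in B:\dist(y,E)\le sr\}|\le\eta_0|B|/2$ for every ball $B$ of radius $r$. By Chebyshev's inequality,
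\[
q_{\eta_0}(B)^2\le\frac2{\eta_0|B|}\int_{B\cap\{\dist(\cdot,E)>sr\}}|T\mu|^2\,dy .
\]
Integration over the centre and the radius gives $S^{\eta_0}(\mu)\le\frac2{s\eta_0}S_E(\mu)$, and \eqref{eq:porous} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:usfe} and Corollary \ref{cor:consequences}]
Here $\mu$ is any Radon measure. Assume \eqref{eq:carleson}, and let $f\ge0$ have compact support. The growth bound and the inequality $2f(x)f(y)\le f(x)^2+f(y)^2$ give $\cM(f\mu)\le C_0\|f\|^2_{L^2(\mu)}$. Lemma \ref{lem:embedding} gives $J(f\mu)\lesssim C_0\|f\|_{L^2(\mu)}^2$. Theorem \ref{thm:energy}, applied to $f\mu$, now yields the estimate in (iii) and the estimate for $S^{\eta_0}(f\mu)$. By linearity, (iii) holds for general $f$. Taking $K=\partial_i\Gamma$ gives (i).

Conversely, suppose that $S^{\eta_0}(f\mu)\le C'\|f\|^2_{L^2(\mu)}$ for all compactly supported $f\ge0$. By the last step of the previous proof, this holds if $\mu$ satisfies USFE and $E$ is porous. Let $B=B(x,r)$. For a large dimensional constant $\lambda$, we have $|T(\mu|_B)(y)|\gtrsim\mu(B)|y-x|^{-d}$ when $|y-x|\ge\lambda r$. We integrate $q_{\eta_0}(z,\rho)^2$ over $2\lambda r<|z-x|<3\lambda r$ and $0<\rho<r$, and obtain
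\[
r^{-n}\mu(B)^2\lesssim S^{\eta_0}(\mu|_B)\le C'\mu(B).
\]
This is the growth bound. It implies $\cM(\mu|_Q)\lesssim C'\mu(Q)$, and then \eqref{eq:main} gives $J(\mu|_Q)\lesssim C'\mu(Q)$. This proves Theorem \ref{thm:usfe} and the first assertion of the corollary.

By \cite[Theorem 1.1]{AT}, a finite measure with positive and finite upper density almost everywhere is $n$-rectifiable if $\int_0^1\beta^2\frac{dr}r<\infty$ almost everywhere. Under \eqref{eq:carleson} this applies, by the differentiation theorem, to the restriction of $\mu|_Q$ to the set where $\mu$ has positive upper density.

By \cite{Gir} (see also \cite[Section 1.2]{JNT}), the Riesz transform is bounded on $L^2(\mu)$ if $\mu$ has $n$-dimensional growth and $\iint\beta_\sigma^2\theta_\sigma\frac{dr}rd\sigma\le C\|\sigma\|$ for all $\sigma=\mu|_Q$. This follows from \eqref{eq:carleson}, since $\theta_\sigma\le C_0$. The last assertion of the corollary is proved in Appendix \ref{app:example}.
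\end{proof}

\subsection*{Outline of proof of Main Lemma}
Parts (i) and (ii) are proved in Section \ref{sec:tangential} by telescoping over scales. Parts (iii) and (iv) are the two uses of the monotonicity identity, and are proved in Section \ref{sec:comparison}. Part (v) is proved in Section \ref{sec:blowup}.

\section{Tangential Derivatives}\label{sec:tangential}

\subsection{Comparing directions}
The directions that are best for $\kappa$ and for $b$ are close to each other.

\begin{lemma}\label{lem:tilt}
For every ball $B$ of radius $r$, every hyperplane $L$, every $P$ and every $k$,
\begin{equation}\label{eq:tilt}
\theta(B)|P-P_L|\lesssim r^{1-n}\int_{6B}|P\nabla\zeta_r*\mu|\,dy+b(7B,L)\lesssim_kN_k(7B,P)+b(7B,L).
\end{equation}
Consequently,
\begin{align}
N_2(B,P_L)&\lesssim\kappa(7B)+b(7B,L),\label{eq:NL}\\
N_2(B,P)&\lesssim r^{1-n}\int_{6B}|P\nabla\zeta_r*\mu|\,dy+\kappa(7B)+b(7B).\label{eq:NP}
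\end{align}
\end{lemma}

\begin{proof}
Let $r=1$. If $L$ misses $2B$, then $\mu(B)\lesssim b(7B,L)$ and the first inequality is clear. Otherwise take $o\in L\cap2B$. Let $h$ be the signed distance to $L$, and let $\chi\ge0$ be a cutoff, radial about $o$, supported in $B(o,4)$ and equal to one on $B(o,\frac72)$.

The function $F:=\zeta*(\chi h)$ is odd under reflection in $L$, and it equals $h$ on $B$. It is non-negative where $h\ge0$, because $\zeta$ is radially non-increasing. So $F=h\tilde\chi$, where $\tilde\chi\in C_c^\infty(7B)$ is non-negative, equals one on $B$, and has bounded gradient. From $P\nabla F=\tilde\chi P\nabla h+hP\nabla\tilde\chi$ we get
\[
\mu(B)|P\nu_L|\le\Bigl|\int P\nabla F\,d\mu\Bigr|+C\int_{7B}|h|\,d\mu .
\]
Since $\int\nabla F\,d\mu=-\int\chi h\,\nabla\zeta*\mu\,dy$ and $|P-P_L|\approx|P\nu_L|$, this is the first inequality in \eqref{eq:tilt}. The second follows by testing against translates of $\zeta$.

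Next, note that $|N_2(B,P)-N_2(B,P_L)|\lesssim\theta(B)|P-P_L|$. Using \eqref{eq:tilt} and minimizing $N_2(7B,P)$ over $P$ gives \eqref{eq:NL}. Choosing $L$ optimal for $7B$ and using \eqref{eq:NL} and the first inequality in \eqref{eq:tilt} gives \eqref{eq:NP}.
\end{proof}

The next lemma reduces $\kappa$ to the single test function $\zeta$.

\begin{lemma}\label{lem:coercive}
Let $M\ge10$ and $\gamma(z):=\inf_P\int_{B(z,2M)}|P\nabla\zeta*\mu|^2\,dy$. Then
\[
[\kappa](M)\le C_M\int\gamma(z)\,dz+\frac CM\bigl([\kappa](7)+[b](7)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $z$ and $P$, and let $F$ be a test function in the definition of $N_2(B(z,M),P)$. As $\zeta$ is even, $F_1:=F-\zeta*F$ satisfies $\|F_1\|_{C^2}\lesssim M^{-2}$. We write $F=\zeta*F+\int F_1\,\zeta(\cdot-y)\,dy$ and obtain
\[
N_2(B(z,M),P)\lesssim M^{1-n}\int_{B(z,M)}|P\nabla\zeta*\mu|\,dy+M^{-d}\int_{B(z,M+1)}N_2(B(y,1),P)\,dy .
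\]
Insert \eqref{eq:NP}, apply Cauchy--Schwarz, and minimize over $P$. This gives
\[
\kappa(z,M)^2\le C_M\gamma(z)+CM^{-d}\int_{B(z,2M)}\bigl(\kappa(y,7)^2+b(y,7)^2\bigr)dy .
\]
It remains to integrate in $z$ and divide by $M$.
\end{proof}

\subsection{Kernels with tails}
In this subsection $B:=B(0,1)$, and $L_j$ is an optimal hyperplane for $B(0,C_12^j)$, with normal $\nu_j$ and projection $P_j$. We fix a radial $\chi\in C_c^\infty(B(0,\frac12))$ with $\chi\ge0$ and $\chi=1$ on $B(0,\frac14)$.

\begin{lemma}\label{lem:tail}
Let $G$ be smooth with $|\nabla^iG(y)|\le(1+|y|)^{-d-i}$ for $i\le2$, and suppose that $G$ has integral zero over every hyperplane that misses $B$. Let $\Omega\in C_c^\infty(B)$ satisfy $\|\Omega\|_{C^2}\le1$, and suppose that $G-\Omega$ has integral zero over every hyperplane parallel to $L_0$. Then
\[
\Bigl|\int(G-\Omega)\,d\mu\Bigr|\lesssim a^*(0,1).
\]
\end{lemma}

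\begin{proof}
Set $G_0:=G$ and $\Omega_0^{\nu_0}:=\Omega$. For $j\ge1$ and $P=I-\nu\otimes\nu$, set $G_j:=(1-\chi(2^{-j}\cdot))G$ and
\begin{equation}\label{eq:Omega}
\Omega_j^\nu(y):=c\,2^{-jn}\chi(2^{-j}Py)\int_{y+\nu^\perp}G_j\,d\cH^n,\qquad \frac1c:=\int_{\nu^\perp}\chi\,d\cH^n .
\end{equation}
The integral over $y+\nu^\perp$ vanishes if $|y\cdot\nu|\ge2^{j-1}$, so $\Omega_j^\nu$ is supported in $B(0,2^j)$. The functions $G_j$ and $\Omega_j^\nu$ have the same integrals over the hyperplanes normal to $\nu$. Also $|\nabla^i\Omega_j^\nu|\lesssim2^{-j(d+i)}$ for $i\le2$. For a rotation $O$ we have $|G_j(Oy)-G_j(y)|\lesssim|O-I|(2^j+|y|)^{-d}$, and $\Omega_j^{-\nu}=\Omega_j^\nu$. Therefore
\begin{equation}\label{eq:Omegalip}
|\Omega_j^\nu-\Omega_j^{\nu'}|\lesssim2^{-jd}|P-P'| .
\end{equation}

Let $H_j:=(G_j-\Omega_j^{\nu_j})-(G_{j+1}-\Omega_{j+1}^{\nu_j})$. Since $G_j$ and $\Omega_j^{\nu_j}$ tend to zero uniformly,
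\[
\int(G-\Omega)\,d\mu=\sum_{j\ge0}\int H_j\,d\mu+\sum_{j\ge0}\int\bigl(\Omega_{j+1}^{\nu_{j+1}}-\Omega_{j+1}^{\nu_j}\bigr)d\mu .
\]
Write $a_j:=(\kappa+b)(0,C_12^j)$ and $B_j:=B(0,\sqrt d\,2^{j+1})$, so that $7B_j=B(0,C_12^j)$.

The function $H_j$ is supported in $B(0,2^{j+1})$, satisfies $|\nabla^iH_j|\lesssim2^{-j(d+i)}$ for $i\le2$, and has integral zero over the hyperplanes parallel to $L_j$. Integrating in one tangential variable at a time, we can write $H_j=\dv(P_jV_j)$, where $V_j\in C_c^\infty(B_j)$ and $|\nabla^iV_j|\lesssim2^{-j(n+i)}$ for $i\le2$. By \eqref{eq:NL},
\[
\Bigl|\int H_j\,d\mu\Bigr|\lesssim2^{-j}N_2(B_j,P_j)\lesssim2^{-j}a_j .
\]
By \eqref{eq:Omegalip}, the $j$th term of the second sum is at most $C2^{-j}\theta(B_j)|P_j-P_{j+1}|$. We use \eqref{eq:tilt} to compare both $P_j$ and $P_{j+1}$ with a minimizer of $N_2(7B_j,\cdot)$. This bounds the term by $C2^{-j}(a_j+a_{j+1})$.
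\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}\,\textup{(i)}]
We may take $B(x,r)=B$. Let $F\in C_c^\infty(B)$ with $\|F\|_{C^4}\le1$, and put $G:=\nabla^2\Gamma*F$. Up to a constant, $G$ satisfies the size bounds in Lemma \ref{lem:tail}. Let $L$ be any hyperplane. The derivatives of $\nabla\Gamma*F$ along $L$ have integral zero over $L$, since $\nabla\Gamma*F=O(|y|^{-n})$. As $\tr G=F$, it follows that
\[
\int_LG\,d\cH^n=\nu_L\otimes\nu_L\int_LF\,d\cH^n .
\]
So Lemma \ref{lem:tail} applies with $\Omega:=\nu_0\otimes\nu_0\,F$, and it gives $\|\nabla^2u-\nu_0\otimes\nu_0\,\mu\|_{4,B}\lesssim a^*(0,1)$. Also $b(B,L_0)\lesssim a^*(0,1)$. Hence $e(B)\lesssim a^*(0,1)$.

Next, $\nabla K$ has integral zero over every hyperplane $\{y\cdot\nu=s\}$ with $s\ne0$. This is clear for the tangential derivatives. For the normal derivative, Euler's identity gives $s\,\partial_\nu K=-\dv_P(K(y)Py)$ on the hyperplane, where $\dv_P$ is the tangential divergence. The flux of $K(y)Py$ through large spheres in the hyperplane tends to the integral of $K$ over the unit sphere of $\nu^\perp$, which vanishes because $K$ is odd.

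We apply Lemma \ref{lem:tail} to $G:=(1-\chi)\nabla K$, with $\Omega$ given by the formula \eqref{eq:Omega} for $j=0$ and $\nu=\nu_0$. If $\mu(B)=0$, then $\int(G-\Omega)\,d\mu=\nabla K*\mu(0)$, since $\nabla K$ is even. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}\,\textup{(ii)}]
Again take $B(x,r)=B$. Fix a hyperplane $L$, and put $\Lambda:=\nabla^2u-\nu_L\otimes\nu_L\,\mu$ and $e_L:=b(2B,L)+\|\Lambda\|_{4,2B}$. Choose $s=s(n,\eta)<1$ so that $\{\dist(\cdot,L)\le2s\}$ occupies at most the fraction $\eta/2$ of $B$. Let $\mu'$ be the restriction of $\mu$ to $2B\cap\{\dist(\cdot,L)>s\}$. Then $\|\mu'\|\lesssim e_L/s$.

If $y\in B$ and $\dist(y,L)>2s$, then $\mu=\mu'$ on $B(y,s)$. By the mean value property,
\[
T(\mu-\mu')(y)=\zeta_s*\Lambda(y)+\nu_L\otimes\nu_L\,\zeta_s*\mu'(y)-\nabla^2(\Gamma*\zeta_s)*\mu'(y)=O_\eta(e_L).
\]
By the weak type estimate, $|T\mu'|\lesssim_\eta e_L$ outside a set of measure $\eta|B|/2$. So $q_\eta(B)\lesssim_\eta e_L$, and we minimize over $L$.
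\end{proof}

\section{Comparison Estimates}\label{sec:comparison}

\subsection{Localization}
Let $\Phi(w)=\Psi(|w|^2/2)$ be supported in $B(0,1)$, with $\Psi$ smooth. Below, $\Psi'$ and $\Psi''$ are evaluated at $|w|^2/2$, and $w=y-z$ in double integrals. Put $\psi(w):=n\Psi'+|w|^2\Psi''$. We have $\nabla\Phi=\Psi'w$ and $\nabla^2\Phi=\Psi'I+\Psi''w\otimes w$. So every symmetric matrix $A$ of trace one satisfies
\begin{equation}\label{eq:identity}
\psi(w)=(I-A):\nabla^2\Phi(w)+\Psi''\,Aw\cdot w .
\end{equation}
This is the identity behind the monotonicity formula. Define
\[
\cB(r):=r^{-n}\iint\psi\Bigl(\frac wr\Bigr)d\mu(y)\,d\mu(z)=-r\frac d{dr}\Bigl[r^{-n}\iint\Psi'\Bigl(\frac{|w|^2}{2r^2}\Bigr)d\mu(y)\,d\mu(z)\Bigr].
\]
The bracket is $O(\cM)$ and tends to zero as $r\to\infty$. Hence
\begin{equation}\label{eq:telescope}
\Bigl|\int_t^\infty\cB(r)\,\frac{dr}r\Bigr|\lesssim\cM\qquad\text{for all }t>0 .
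\end{equation}
Rescaling multiplies $\cB$ and every $[g]$ by the same factor. So a linear inequality between $\cB(1)$ and quantities $[g](\lambda)$ yields the same inequality between $\cB(r)$ and $[g](\lambda r)$, and it is enough to study $\cB(1)$.

For a unit cube $Q$ of the standard grid, let $B_Q$ be the concentric ball of radius $\sqrt d+1$. Let $L_Q$ be optimal for $7B_Q$, with signed distance $h_Q$, normal $\nu_Q=\nabla h_Q$ and projection $P_Q$. Put $C_2:=50(\sqrt d+1)$ and let $R\ge2C_2$ be a large parameter. Fix a non-negative $\phi\in C_c^\infty(B(0,2))$ that equals one on $B(0,1)$. For $x\in\RR^d$, set $\phi_x:=\phi((\cdot-x)/R)$, $W:=B(x,3R)$ and $X:=\nabla\Phi*\mu$. We define
\begin{equation}\label{eq:Bx}
\cB_x:=\int\phi_x\,\psi*\mu\,d\mu+\sum_Q\int_Q\nabla\phi_x\cdot P_QX\,d\mu .
\end{equation}
Here and below, sums over $Q$ run over the cubes meeting $B(x,2R)$; these satisfy $49B_Q\subset W$. The second term in \eqref{eq:Bx} is the correction mentioned in the introduction. Since $\int\nabla\phi_x(y)\,dx=0$ for each $y$, it disappears on average:
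\begin{equation}\label{eq:average}
\int\cB_x\,dx=R^d\,\cB(1)\int\phi .
\end{equation}

We first expand $\cB_x$ around a fixed direction.

\begin{lemma}\label{lem:fixed}
For every $P=I-\nu\otimes\nu$,
\[
\cB_x=-\langle P\nabla\mu,\phi_xPX\rangle+\iint\phi_x(y)\Psi''\,(\nu\cdot w)^2d\mu\,d\mu+O\Bigl(\frac1R\sum_Qs_Q^2\Bigr),
\]
where $s_Q:=N_6(7B_Q,P)+b(7B_Q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:identity} with $A=\nu\otimes\nu$,
\[
\phi_x\,\psi*\mu+\nabla\phi_x\cdot PX=\dv(\phi_xPX)+\phi_x\int\Psi''\,(\nu\cdot w)^2d\mu(z).
\]
So the error equals $\sum_Q\int_Q\nabla\phi_x\cdot(P_Q-P)X\,d\mu$. By \eqref{eq:tilt}, $\mu(B_Q)|P_Q-P|\lesssim s_Q$. For $y\in Q$, we split
\[
X=PX+(P_Q-P)X+(\nu_Q\cdot X)\nu_Q .
\]
The first two terms are $O(s_Q)$. For the third,
\[
|\nu_Q\cdot X(y)|\lesssim\int_{B_Q}|h_Q(y)-h_Q(z)|\,d\mu(z)\lesssim\mu(B_Q)|h_Q(y)|+s_Q .
\]
Therefore $\int_Q|X|\,d\mu\lesssim\mu(B_Q)s_Q$, and $|P_Q-P|\int_Q|X|\,d\mu\lesssim s_Q^2$. Finally, $|\nabla\phi_x|\lesssim1/R$.
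\end{proof}

The next lemma allows the direction to vary.

\begin{lemma}\label{lem:variable}
Let $A$ be admissible and $\delta:=\|\nabla^2u-A\mu\|_{5,W}$. Then
\[
\cB_x=\iint\phi_x(y)\Psi''\,A(z)w\cdot w\,d\mu\,d\mu+O\Bigl(\frac1R\sum_Qb(7B_Q)^2\Bigr)+O_R\bigl(\delta\,\theta(W)\bigr).
\]
\end{lemma}

\begin{proof}
Since $\mu I-\nabla^2u$ is divergence free, every vector field $\xi\in C_c^\infty(W)$ satisfies
\begin{equation}\label{eq:stationary}
\Bigl|\int(I-A):\nabla\xi\,d\mu\Bigr|\le C_R\,\delta\,\|\xi\|_{C^6}.
\end{equation}
We take $\xi=\nabla\Phi(y-\cdot)$ and use \eqref{eq:identity} with the matrix $A(z)$. This shows that the first term of \eqref{eq:Bx} equals the double integral up to $O_R(\delta\,\theta(W))$. It remains to prove that
\begin{equation}\label{eq:correction}
\int_Q|P_QX|\,d\mu\lesssim b(7B_Q)^2+C_R\,\delta\,\mu(Q).
\end{equation}

Let $\tau:=\tr(P_QA)=(I-A)\nu_Q\cdot\nu_Q$. Since $0\le A\le I$,
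\[
|(I-A)\nu_Q|\le\tau^{1/2},\qquad|P_QA\nu_Q|\le\tau^{1/2},\qquad|P_QAP_Q|\le\tau .
\]
Let $\chi\in C_c^\infty(2B_Q)$ be a cutoff equal to one on $B_Q$. We take $\xi=\chi^2h_Q\nu_Q$ in \eqref{eq:stationary} and get
\[
\int\chi^2\tau\,d\mu\le2\int|\chi||\nabla\chi||h_Q|\tau^{1/2}d\mu+C_R\delta .
\]
This yields the tilt-excess inequality $\int_{B_Q}\tau\,d\mu\lesssim\int_{7B_Q}h_Q^2\,d\mu+C_R\delta$ (cf.\ \cite{All}).

Now let $y\in Q$. Applying \eqref{eq:stationary} to constant vectors multiplied by $\Phi(y-\cdot)$ gives
\[
X(y)=\int\Psi'A(z)w\,d\mu(z)+O_R(\delta).
\]
For $|w|\le1$ we have $|P_QAw|\le\tau+\tau^{1/2}|\nu_Q\cdot w|$. Hence
\[
|P_QX(y)|\lesssim\int_{B_Q}\bigl(\tau(z)+h_Q(z)^2+h_Q(y)^2\bigr)d\mu(z)+C_R\delta .
\]
Integrating over $Q$ and using the tilt-excess inequality proves \eqref{eq:correction}.
\end{proof}

\subsection{Comparing $\kappa$ to $b$}

\begin{proof}[Proof of Lemma \ref{lem:main}\,\textup{(iii)}]
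Take $\Phi:=\zeta*\zeta$, $M\ge10$ and $R\ge4M$. Fix $x$, let $P$ be the projection of an optimal hyperplane for $W$, and put $g:=P\nabla\zeta*\mu$. Then $PX=\zeta*g$, and therefore
\[
\langle P\nabla\mu,\phi_xPX\rangle=\int\phi_x|g|^2\,dz+\int g(z)\cdot\bigl\langle P\nabla\mu,(\phi_x-\phi_x(z))\zeta(\cdot-z)\bigr\rangle\,dz .
\]
The last integrand vanishes outside $B(x,2R+1)$, and it is at most $\frac CRN_2(B(z,1),P)^2$ in absolute value. By \eqref{eq:NL},
\[
N_2(B(z,1),P)\lesssim\kappa(z,C_2)+C_Rb(W)\qquad\text{for }z\in B(x,2R+1).
\]
Since $N_6\le N_2$, the same bound holds for $s_Q$ when $z\in Q$. The double integral in Lemma \ref{lem:fixed} is $O_R(b(W)^2)$. That lemma now gives
\[
\int_{B(x,R)}|g|^2\,dz\le-\cB_x+\frac CR\int_W\kappa(z,C_2)^2\,dz+C_R\,b(W)^2 .
\]
With $\gamma$ as in Lemma \ref{lem:coercive}, the left side is at least $|B(0,2M)|^{-1}\int_{B(x,R/2)}\gamma$. We integrate in $x$, use \eqref{eq:average}, divide by $R^d$, and insert the result in Lemma \ref{lem:coercive}. After rescaling we obtain, for every $r>0$,
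\[
[\kappa](Mr)\le-C_M'\,\cB(r)+\frac CM[\kappa](7r)+\frac{C_M}R[\kappa](C_2r)+C_{M,R}\bigl([b](7r)+[b](3Rr)\bigr),
\]
where $C_M'$ does not depend on $r$. Integrating over $r>t$ with \eqref{eq:telescope} and \eqref{eq:shift} gives
\[
\|\kappa\|_t^2\le\Bigl(\frac CM+\frac{C_M}R\Bigr)\|\kappa\|_t^2+C_{M,R}\bigl(\|b\|_t^2+\cM\bigr).
\]
Choose first $M$ and then $R$ large, and absorb the first term.
\end{proof}

\subsection{Comparing $b$ to $D$}

\begin{proof}[Proof of Lemma \ref{lem:main}\,\textup{(iv)}]
This time we choose $\Psi$ convex, with $\Psi=0$ on $[\frac14,\infty)$ and $\Psi''\ge1$ on $[0,\frac18]$. Each value of an admissible field is a convex combination of matrices $\nu\otimes\nu$. Integrating first in $y$, we see that the double integrals in Lemmas \ref{lem:fixed} and \ref{lem:variable} are both at least $c\int_{B(x,R/2)}\beta(z,\frac12)^2\,d\mu(z)$.

Let $P=I-\nu\otimes\nu$ and $\delta_0:=\|\nabla^2u-\nu\otimes\nu\,\mu\|_{5,W}$. Since
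\begin{equation}\label{eq:div}
\dv(\nabla^2u-\nu\otimes\nu\,\mu)=P\nabla\mu,
\end{equation}
we have $N_6(W,P)\lesssim\delta_0$. As $PX=\Phi*P\nabla\mu$, it follows that $\|\phi_xPX\|_{C^6}\le C_R\delta_0$. So the first term in Lemma \ref{lem:fixed} is $O_R(\delta_0^2)$, and $s_Q\le b(7B_Q)+C_R\delta_0$.

We use Lemma \ref{lem:fixed} or Lemma \ref{lem:variable}, according to which infimum in the definition of $D(W)$ is smaller. In both cases,
\[
\cB_x\ge c\int_{B(x,R/2)}\beta(z,\tfrac12)^2\,d\mu(z)-\frac CR\int_Wb(z,C_2)^2\,dz-C_RD(W)^2 .
\]
Integrate in $x$, use \eqref{eq:average} and \eqref{eq:fubini}, and rescale. This gives
\[
c\,[b](r/4)\le\cB(r)+\frac CR[b](C_2r)+C_R[D](3Rr),
\]
where $c$ and $C$ do not depend on $R$. We integrate over $r>t$, use \eqref{eq:telescope} and \eqref{eq:shift}, and take $R$ large.
\end{proof}

\section{Blow-up}\label{sec:blowup}

In this section the $\mu_k$ are compactly supported Radon measures and $u_k:=\Gamma*\mu_k$.

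\subsection{Convexity of the limit}

\begin{lemma}\label{lem:convex}
Let $U$ be a ball. Suppose that $\nabla^2u_k\to H$ in the sense of distributions on $U$, and that $T\mu_k\to0$ in Lebesgue measure on $U$. Then $H$ is a positive semidefinite matrix-valued measure.
\end{lemma}

\begin{proof}
The kernel $\nabla^2(\Gamma*\zeta_s)-\mathbf 1_{\{|\cdot|>s\}}\nabla^2\Gamma$ is $O(s^{-d})$, vanishes outside $\overline{B(0,s)}$, and has integral $I/d$. By the differentiation theorem, as $s\to0$,
\[
\nabla^2(u_k*\zeta_s)\to T\mu_k+\frac1d\frac{d\mu_k}{dx}I\qquad\text{almost everywhere}.
\]
A test function on $U$ with vanishing moments of orders zero and one is a double divergence. So, after subtracting affine functions, the $u_k$ converge in distributions on $U$. The limit is a subharmonic function $v$ with $\nabla^2v=H$. Mollifying at small enough scales, we obtain smooth subharmonic functions $v_k\to v$ such that the negative part of $\nabla^2v_k$ tends to zero in measure.

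Suppose that $v$, taken upper semicontinuous, violates the convexity inequality on some segment in $U$. We choose coordinates $y=(y_1,y')$ in which this segment is $[s_-,s_+]\times\{0\}$ and the violation occurs at the origin. There is then an affine $\ell$ with $v(0)>\ell(0)$ and $v<\ell$ at both endpoints. Put
\[
p(y):=\ell(y)-\lambda y_1^2+\lambda'|y'|^2,\qquad Z:=[s_-,s_+]\times\{|y'|\le\rho\}\subset U .
\]
If $\lambda>0$ and then $\rho>0$ are small, and then $\lambda'$ is large, we have $v<p$ on $\partial Z$.

Since $v*\zeta_s$ decreases to $v$, we can fix $s$ with $B(0,s)\subset Z$, $v*\zeta_s<p$ on $\partial Z$, and $(v-p)*\zeta_s(0)>0$. Moreover $v_k\le v_k*\zeta_s$, and $v_k*\zeta_s\to v*\zeta_s$ uniformly on $Z$. Hence there is $c>0$ such that, for large $k$,
\[
v_k-p\le0\text{ on }\partial Z\qquad\text{and}\qquad\max_Z(v_k-p)\ge c .
\]

Let $Z_k:=\{y\in Z:\nabla^2v_k(y)\le\nabla^2p\}$. If $|\xi|<c/\operatorname{diam}Z$, then $v_k-p-\xi\cdot y$ has an interior maximum. So $\nabla(v_k-p)$ maps $Z_k$ onto a set that contains a fixed ball. On $Z_k$, the matrix $\nabla^2(p-v_k)$ is positive semidefinite, and its trace is at most $\Delta p$ because $v_k$ is subharmonic. Its determinant is therefore bounded, and the area formula gives $|Z_k|\ge c'>0$. But $\partial_1^2v_k\le-2\lambda$ on $Z_k$, which contradicts the choice of $v_k$. Hence $v$ is convex.
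\end{proof}

\subsection{Conclusion of the proof of the Main Lemma}

\begin{proof}[Proof of Lemma \ref{lem:main}\,\textup{(v)}]
Suppose that the claim fails for some $\varepsilon$. By rescaling, there are measures $\mu_k$ whose coefficients satisfy
\[
D(B)>\varepsilon\,e(4B)+k\,q_{1/k}(4B),\qquad B:=B(0,1).
\]
Since $D(B)\lesssim e(4B)$, we may multiply $\mu_k$ by a constant so that $e(4B)=1$. Then $D(B)>\varepsilon$ and $q_{1/k}(4B)\lesssim1/k$, so $T\mu_k\to0$ in measure on $4B$. Choose hyperplanes $L_k$ such that
\[
b(4B,L_k)+\|\Lambda_k\|_{4,4B}\le2,\qquad\Lambda_k:=\nabla^2u_k-\nu_{L_k}\otimes\nu_{L_k}\,\mu_k .
\]
We pass to subsequences freely and show that $D(B)\to0$. We will use that, by the Arzel\`a--Ascoli theorem, a sequence that is bounded in $\|\cdot\|_{4,B'}$ and tends to zero in distributions also tends to zero in $\|\cdot\|_{5,B'}$.

\medskip\noindent\emph{Case 1: $\mu_k(2B)$ is bounded.}
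Then $\nabla^2u_k$ is bounded in $\|\cdot\|_{4,2B}$, and we may assume that it converges on $2B$. By Lemma \ref{lem:convex}, the limit has the form $A\sigma$, where $A$ is admissible and $\sigma$ is the weak limit of $\mu_k$. For every continuous admissible $A'$ we have $\nabla^2u_k-A'\mu_k\to(A-A')\sigma$, and so
\[
\limsup_{k\to\infty}\|\nabla^2u_k-A'\mu_k\|_{5,B}\le\int_B|A-A'|\,d\sigma .
\]
The right side can be made arbitrarily small. As $\mu_k(B)$ is bounded, $D(B)\to0$.

\medskip\noindent\emph{Case 2: $\mu_k(2B)\to\infty$.}
The bound on $b(4B,L_k)$ gives $\int_{4B}\dist(y,L_k)^2d\mu_k\to0$, and hence $\dist(L_k,2B)\to0$. After a rotation and a translation by $o(1)$, we may assume that $L_k=L=\{h=0\}$, where $h(y)=y_d-s$ and $|s|\le2$. Let $\nu:=\nabla h$ and $U:=B(0,3)$. The bounds above persist on $U$. In particular,
\begin{equation}\label{eq:heights}
\int_U|h|\,d\mu_k\lesssim1,\qquad\int_Uh^2\,d\mu_k\to0,
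\end{equation}
and we may assume that $\Lambda_k\to\Lambda$ on $U$. It suffices to find unit vectors $\nu_k$ with $\|\nabla^2u_k-\nu_k\otimes\nu_k\,\mu_k\|_{5,B(0,2)}\to0$.

We first identify the limit of the normalized measures. Fix a non-negative $F_0\in C_c^\infty(U)$ that is positive on $\overline{B(0,\frac52)}$ and has $\int_LF_0\,d\cH^n=1$. Then $m_k:=\int F_0\,d\mu_k\to\infty$. Every $F\in C_c^\infty(U)$ can be written as
\[
F=\Bigl(\int_LF\,d\cH^n\Bigr)F_0+\sum_{i\le n}\partial_iF_i+hF_d,\qquad F_1,\dots,F_d\in C_c^\infty(U).
\]
By \eqref{eq:div} and \eqref{eq:heights}, the last two terms have bounded $\mu_k$-integrals. Therefore
\begin{equation}\label{eq:flatlimit}
\mu_k/m_k\to\cH^n|_L\qquad\text{on }U .
\end{equation}

We next identify $\Lambda$. On each ball compactly contained in $U\setminus L$ the mass of $\mu_k$ tends to zero, so $\nabla^2u_k\to\Lambda$ there. By Lemma \ref{lem:convex}, $\Lambda$ is positive semidefinite on such a ball. Since $\tr\Lambda=0$, we conclude that $\Lambda$ is supported on $L$.

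Fix $i\le n$. The $i$th row of $\Lambda_k$ is $\nabla\partial_iu_k$, so the $i$th row of $\Lambda$ is $\nabla w_i$ for some distribution $w_i$. It is constant on each side of $L$. Up to an additive constant,
\[
w_i=c_i\mathbf 1_{\{h>0\}}+\omega_i,
\]
where $c_i\in\RR$ and $\omega_i$ is supported on $L$. By \eqref{eq:heights}, $h^2\Delta w_i=\lim\partial_i(h^2\mu_k)=0$. Since $h^2\delta'(h)=0$, it follows that $h^2\Delta\omega_i=0$.

Locally, $\omega_i=\sum_{j\le m}g_j\otimes\delta^{(j)}(h)$ with distributions $g_j$ on $L$ \cite[Theorem 2.3.5]{Hor}. The coefficient of $\delta^{(m)}(h)$ in $h^2\Delta\omega_i$ is $(m+2)(m+1)g_m$. So $g_m=0$, and by descending induction $\omega_i=0$. As $\Lambda$ is symmetric and has trace zero, we obtain
\[
\Lambda=(c\otimes\nu+\nu\otimes c)\,\cH^n|_L,\qquad c:=(c_1,\dots,c_n,0).
\]

Finally, let $\nu_k$ be the unit vector in the direction of $\nu+c/m_k$. Then
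\[
\nabla^2u_k-\nu_k\otimes\nu_k\,\mu_k=\Lambda_k-\bigl(c\otimes\nu+\nu\otimes c+O(m_k^{-1})\bigr)\frac{\mu_k}{m_k}.
\]
By \eqref{eq:flatlimit}, the right side is bounded in $\|\cdot\|_{4,B(0,2)}$ and tends to zero in distributions. Thus $D(B)\to0$ in this case as well, which contradicts $D(B)>\varepsilon$.
\end{proof}

\appendix

\section{A Carleson embedding for Jones' square function}\label{app:embedding}

\begin{lemma}\label{lem:embedding}
If a Radon measure $\mu$ satisfies \eqref{eq:carleson}, then $J(f\mu)\lesssim C_0\|f\|^2_{L^2(\mu)}$ for every compactly supported $f\ge0$.
\end{lemma}

\begin{proof}
Dividing $\mu$ by $C_0$, we may assume $C_0=1$. For a cube $Q$ of side $\ell(Q)$ and a measure $\sigma$, put
\[
w_\sigma(Q):=\frac{\sigma(Q)}{\ell(Q)^{n+2}}\inf_L\int_Q\dist(y,L)^2\,d\sigma .
\]
There are $3^d$ dyadic lattices such that every ball lies in a cube of comparable size from one of them. By \eqref{eq:fubini}, $J(\sigma)$ is comparable to the sum of $w_\sigma(Q)$ over these lattices. We fix one lattice and consider only cubes with $\mu(Q)>0$.

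Let $L_Q$ be a minimizer for $w_\mu(Q)$; it passes through the barycentre of $\mu|_Q$. Set
\[
a_Q:=\frac{\mu(Q)}{\ell(Q)^{n+2}}\dist(\cdot,L_Q)^2\,\mathbf 1_Q,\qquad G_R:=\sum_{Q\subseteq R}a_Q .
\]
By the growth bound, $a_Q\lesssim1$, and $a_Q$ is $C/\ell(Q)$-Lipschitz on $Q$. Moreover $\int G_R\,d\mu\lesssim J(\mu|_R)\le\mu(R)$.

We run the John--Nirenberg argument. Let $\lambda$ be a large constant, and consider the maximal cubes $S\subsetneq R$ on which $\sum_{S\subsetneq Q\subseteq R}a_Q$ exceeds $\lambda$ at some point. This sum has bounded oscillation on $S$. By maximality, it lies between $\lambda-C$ and $\lambda+C$ on $S$. Hence $\sum_S\mu(S)\le\mu(R)/2$ and $G_R\le\lambda+C+\sum_SG_S$. Iteration gives $\mu\{G_R>k(\lambda+C)\}\le2^{-k}\mu(R)$, and so $\int G_R^3\,d\mu\lesssim\mu(R)$.

Let $M_\mu$ be the dyadic maximal operator of $\mu$, and $f^*:=(M_\mu f^{3/2})^{2/3}$. By H\"older's inequality, $\int G_Rf\,d\mu\lesssim\int_Rf^*\,d\mu$. If $\langle f\rangle_Q$ denotes the $\mu$-average of $f$ on $Q$, then $w_{f\mu}(Q)\le\langle f\rangle_Q\int a_Qf\,d\mu$. Given a finite family of cubes and $s>0$, we group the cubes with $\langle f\rangle_Q>s$ under the maximal ones. This gives
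\[
\sum_Qw_{f\mu}(Q)\le\int_0^\infty\sum_{\langle f\rangle_Q>s}\int a_Qf\,d\mu\,ds\lesssim\int_0^\infty\!\!\int_{\{M_\mu f>s\}}f^*\,d\mu\,ds=\int f^*M_\mu f\,d\mu .
\]
The last integral is at most $C\|f\|^2_{L^2(\mu)}$, since $M_\mu$ is bounded on $L^{4/3}(\mu)$ and on $L^2(\mu)$.
\end{proof}

\section{A bounded Riesz transform without USFE}\label{app:example}

Define $\ell_k$ by $\ell_k^n:=2^{-dk}(k+2)/2$. Starting from $[0,1]^d$, replace each cube of side $\ell_k$ by its $2^d$ corner cubes of side $\ell_{k+1}$. Let $E$ be the resulting Cantor set, and let $\mu$ give mass $2^{-dk}$ to each cube of generation $k$. Since
\[
\frac14\le\frac{\ell_{k+1}}{\ell_k}\le\frac12\Bigl(\frac34\Bigr)^{1/n},
\]
the set $E$ is porous.

Let $x\in E$, $k\ge1$ and $\sqrt d\,\ell_k<r\le\sqrt d\,\ell_{k-1}$. Then $\theta_\mu(x,r)\approx1/k$, and $B(x,r)$ contains a cube of generation $k$. On that cube, the normalized restriction of $\mu$ is a product measure whose coordinates have variance comparable to $\ell_k^2$. Hence $\beta_\mu(x,r)^2\approx1/k$. It follows that $J(\mu)=\infty$, and $\mu$ fails USFE by Theorem \ref{thm:usfe}.

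On the other hand, $\mu$ has $n$-dimensional growth, and $\int_0^\infty\theta_\mu(x,r)^2\frac{dr}r\lesssim1+\sum_kk^{-2}$ for $x\in E$. Every restriction $\sigma$ of $\mu$ satisfies $\beta_\sigma^2\theta_\sigma\le\theta_\mu^2$. So the theorem of Girela-Sarri\'on quoted in Section \ref{sec:main} shows that the Riesz transform is bounded on $L^2(\mu)$.

\end{document}
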